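\documentclass{amsbook}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Denominator Functions and the \\ Fundamental Tones of Weyl Chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflective denominator function of singular weight restricts to a positive kernel which intertwines the Laplacians of two hyperbolic spaces. We deduce that Weyl chambers of different dimensions have the same first Dirichlet eigenvalue, measured from the bottom of the spectrum of the ambient space. The chambers of $E_{10}$ and $II_{17,1}$ form such a pair, and so do a right-angled $8$-dimensional polytope and a triangle. Each of Niemann's six generalized Kac-Moody algebras yields an eigenvalue in closed form. Finally, for every symmetrizable hyperbolic Lie algebra, the first eigenvalue of the chamber determines a constant which lies between the lower and upper growth rates of the root multiplicities.
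\end{abstract}

\maketitle

\chapter*{Introduction}

The root multiplicities of a hyperbolic Lie algebra are usually compared with partition functions. For a symmetric Cartan matrix of rank $l$, Frenkel \cite{Fre85} conjectured that $\mult(\alpha)\le p_{l-2}(1-\alpha^2/2)$, where $p_d$ counts partitions into $d$ colours. Borcherds \cite{Bor86} proved a bound with one more colour, and Kac, Moody and Wakimoto \cite{KMW88} disproved the conjecture for $E_{10}$. Niemann \cite{Nie02} constructed six generalized Kac-Moody algebras $\mathcal G_N$ whose explicit denominator formulas give nearly sharp bounds for several algebras, among them $AE_3$. Legros \cite{Leg26} has recently proved Frenkel's bound for $AE_3$ with the help of a computer.

All these bounds grow like $e^{\kappa|\alpha|}$, where $|\alpha|=\sqrt{-\alpha^2}$. In each case the constant $\kappa$ comes from a larger algebra. One would like to read off a growth constant from the hyperbolic algebra itself, also in the cases which are not simply laced and for which Niemann's bounds are poor.

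A second invariant of a root system is its \emph{fundamental tone}, the first Dirichlet eigenvalue $\lambda(P)$ of its Weyl chamber $P$. For finite and affine Weyl groups the first eigenfunction is a product over positive roots and $\lambda(P)$ is known exactly \cite{Ber80}, \cite{BB80}. For hyperbolic groups the eigenfunction is a Maass form and little is known. The case of $E_{10}$ arises in quantum cosmology \cite{KKN09}.

The aim of this paper is to prove exact identities for hyperbolic fundamental tones by means of denominator functions, and to connect these tones with root multiplicities. For a chamber of dimension $m$ put
\[
\tau(P)=\lambda(P)-\frac{(m-1)^2}{4}.
\]
Consider a lattice of signature $(n,2)$ which carries a reflective denominator function of singular weight, and an involution which splits it into two Lorentzian pieces containing roots. The central theorem states that the chambers $P_1$, $P_2$ of the two pieces satisfy
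\[
\tau(P_1)=\tau(P_2).
\]
Their dimensions add up to $n$. The fake monster Lie algebra, with $n=26$, gives
\[
\lambda(\text{chamber of } II_{17,1})=\lambda(\text{chamber of } E_{10})+48 .
\]
Borcherds' Enriques form, with $n=10$, shows that the fundamental tone of the right-angled $8$-dimensional polytope with $240$ facets exceeds that of the triangle with angles $\pi/2,0,0$ by exactly $12$. When $P_1$ is an interval we obtain closed formulas. For example, $\mathcal G_2$ gives a $17$-dimensional arithmetic chamber whose fundamental tone, modulo its symmetries, is $64+\pi^2/\log^2(1+\sqrt2)$.

The second theorem applies to every symmetrizable hyperbolic Lie algebra. Write $\tau(P)=t^2$, let $\xi(t)$ be the largest zero of the Bessel function $K_{it}$, and let $\rho$ be the Weyl vector. Then
\[
\liminf_{|\alpha|\to\infty}\frac{\log\mult(\alpha)}{|\alpha|}\ \le\ \frac{\xi(t)}{|\rho|}\ \le\ \limsup_{|\alpha|\to\infty}\frac{\log\mult(\alpha)}{|\alpha|}.
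\]
This does not bound individual multiplicities, and it does not decide the open cases of Frenkel's conjecture.

Several ingredients have precedents. The differential equation of our kernel is an instance of the conformal geometry used by Kobayashi and {\O}rsted \cite{KO03} to restrict minimal representations. Restrictions of automorphic forms serve as kernels in the theta correspondence and in Ikeda's work \cite{Ike06}. Eigenvalues built from the logarithm of a quadratic unit go back to Maass \cite{Maa49}. The region of convergence of the denominator product was studied by Kac and Peterson \cite{KP84}. The new point in the central theorem is that the divisor of a denominator function forces the kernel to have constant sign on a product of chambers. This is what identifies the \emph{first} eigenvalues.

Chapter 1 collects the definitions and states the central theorem. Chapter 2 establishes the properties of the kernel, and chapter 3 completes the proof. Chapter 4 works out explicit chambers. Chapter 5 treats root multiplicities.

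\chapter{Chambers and Denominator Functions}

Section 1.1 recalls the spectral theory we need. Section 1.2 describes the denominator functions, and section 1.3 states the central theorem. Throughout, the norm of a vector is $v^2=(v,v)$, real roots have positive norm, and $-\Delta$ is a non-negative operator.

\section{The Fundamental Tone}

For a connected open subset $X$ of a complete Riemannian manifold $Y$ let
\[
\lambda(X)=\inf\Bigl\{\int|\nabla f|^2\ \Bigm|\ f\in C_c^\infty(X),\ \int f^2=1\Bigr\}.
\]
We use the following form of Barta's inequalities.

\begin{lemma}
Let $u$ be continuous on the closure of $X$, and smooth and positive on $X$.

a) If $-\Delta u\ge su$ on $X$, then $\lambda(X)\ge s$.

b) If $-\Delta u\le su$ on $X$, $u=0$ on $\partial X$ and $u\in L^2(X)$, then $\lambda(X)\le s$.
\end{lemma}

\begin{proof}
a) For $f=gu$ of compact support,
\[
\int|\nabla f|^2=\int g^2u(-\Delta u)+\int u^2|\nabla g|^2\ge s\int f^2 .
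\]
b) Choose compactly supported Lipschitz functions $0\le\chi_j\le1$ on $Y$ with $\chi_j\to1$ and $|\nabla\chi_j|\le1/j$. Put $v=\max(u-\epsilon,0)$. Then $\chi_jv$ has compact support in $X$, and
\[
\lambda(X)\int\chi_j^2v^2\le\int|\nabla(\chi_jv)|^2
=\int\chi_j^2v(-\Delta u)+\int v^2|\nabla\chi_j|^2
\le s\int\chi_j^2vu+\frac1{j^2}\int u^2 .
\]
Let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

Now let $P$ be an open chamber of finite volume of an arithmetic reflection group $W$ in hyperbolic space $H$ of dimension $m\ge1$. A function on $H$ is \emph{odd} if $f(wx)=\det(w)f(x)$ for $w\in W$. Dirichlet eigenfunctions on $P$ extend by reflection to odd eigenfunctions on $H$.

Every cusp lies on a mirror, so the constant terms of an odd function vanish. By the theory of cusp forms (\cite{HC68}, chapter I), the Dirichlet spectrum of $P$ is therefore discrete. Its eigenfunctions decrease rapidly in the cusps, and they include every odd eigenfunction of moderate growth. The first eigenfunction $\varphi$ is positive on $P$ and is called the \emph{ground state}.

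The spectrum of $H$ begins at $(m-1)^2/4$, and $\lambda(P)>(m-1)^2/4$. Indeed, in the case of equality the extension of $\varphi$ by zero would be an eigenfunction on $H$ which vanishes on an open set.

\section{Denominator Functions of Singular Weight}

Let $L$ be an integral lattice of signature $(n,2)$, with $n\ge4$ even, and put $k=n/2-1$. Let $\mathcal A$ be one of the two components of
\[
\{Z\in L\otimes\mathbb C\mid Z^2=0,\ (Z,\bar Z)<0\},
\]
and let $O^+(L)$ be its stabilizer in $O(L)$. Let $R$ be an $O(L)$-invariant set of primitive vectors $r$ of positive norm whose reflections $s_r$ preserve $L$. A \emph{reflective form of singular weight} for $(L,R)$ is a holomorphic function $\Phi$ on $\mathcal A$ such that

\begin{itemize}
\item[\bf(D1)] $\Phi(cZ)=c^{-k}\Phi(Z)$ for $c\in\mathbb C^*$;
\item[\bf(D2)] $\Phi$ is invariant under a subgroup $G$ of finite index in $O^+(L)$;
\item[\bf(D3)] $\Phi$ has simple zeros along the hyperplanes $r^\perp$, $r\in R$, and no other zeros.
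\end{itemize}

We quote the following examples.

\begin{itemize}
\item[\bf(A)] $L=II_{26,2}$, and $R$ is the set of vectors of norm $2$. Here $\Phi$ is the denominator function of the fake monster Lie algebra (\cite{Bor95}, section 10).
\item[\bf(B)] $L=I_{10,2}$, and $R$ is the set of vectors of norm $1$. Here $\Phi$ is the Enriques form (\cite{Bor96}; \cite{Bor98}, example 13.7), written on the odd unimodular lattice as in \cite{All00}.
\item[\bf(C)] Let $N$ be one of $2,3,5,7,11,23$ and $M=24/(N+1)$. Let $\Lambda^\sigma$ be the sublattice of the Leech lattice fixed by an automorphism of cycle shape $1^MN^M$. Then $L=\Lambda^\sigma\oplus II_{1,1}\oplus II_{1,1}(N)$, and $R$ consists of the vectors of norm $2$ in $L$ and those of norm $2N$ in $NL^*$. Here $n=2M+2$, and $\Phi$ is the denominator function of Niemann's algebra $\mathcal G_N$. Its automorphy and its divisor were established by Scheithauer \cite{Sch04}, \cite{Sch06}.
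\end{itemize}

The sources give these forms with a character. The character has finite order because $O(n,2)$ has property (T), so (D2) holds.

We need two standard facts. First, by Koecher's principle, a holomorphic automorphic form of weight $0$ is constant. Hence (D1)--(D3) determine $\Phi$ up to a scalar. In particular $\Phi\circ s_r=\pm\Phi$, and since the zero along $r^\perp$ is simple,
\begin{equation}
\Phi\circ s_r=-\Phi\qquad(r\in R).
\end{equation}
Second, let $z,z'\in L\otimes\mathbb Q$ have norm $0$ and inner product $1$. There is a Fourier expansion
\begin{equation}
\Phi(Z)=(Z,z)^{-k}\sum_v c(v)\exp\Bigl(2\pi i\,\frac{(Z,v)}{(Z,z)}\Bigr),
\end{equation}
which converges absolutely and locally uniformly in the tube domain. Here $v$ runs through the points of a lattice in the Lorentzian space $\{z,z'\}^\perp$ which lie in one closed half of the light cone. For $v\ne0$ the quotient $(Z,v)/(Z,z)$ has positive imaginary part. Because the weight is singular, $c(v)=0$ unless $v^2=0$ (\cite{Bor95}, section 3).

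\section{The Central Theorem}

Let $\iota\in O(L)$ be an involution whose eigenspaces $V_1$, $V_2$ in $L\otimes\mathbb R$, for the eigenvalues $+1$, $-1$, have signatures $(n_1,1)$ and $(n_2,1)$. Thus $n_1+n_2=n$. Put
\[
L_i=L\cap V_i,\qquad R_i=R\cap V_i,\qquad a_i=\frac{n_i-1}{2}.
\]
Choose sheets $H_i$ of the hyperboloids $\{x\in V_i\mid x^2=-1\}$ such that $x_1+ix_2\in\mathcal A$ for $x_i\in H_i$. Let $P_i$ be a chamber, that is, a component of the complement in $H_i$ of the mirrors of $R_i$.

An automorphism of $L_i$ which is trivial on $L_i^*/L_i$ extends to $L$ by the identity on the other eigenspace. We can therefore choose torsion-free subgroups $G_i$ of finite index in $O(L_i)$, preserving $H_i$, with $G_1\times G_2\subset G$. Let $X_i$ be the image of $P_i$ in the complete manifold $Y_i=H_i/G_i$. We define
\[
\lambda(P_i)=\lambda(X_i),\qquad \tau(P_i)=\lambda(P_i)-a_i^2 .
\]
If $P_i$ has finite volume, its stabilizer in $G_i$ is trivial, and $\lambda(P_i)$ is the first Dirichlet eigenvalue of the polytope $P_i$. In general $X_i$ is the chamber modulo a subgroup of finite index in its group of lattice symmetries.

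\begin{theorem}
Suppose that $(L,R)$ carries a reflective form $\Phi$ of singular weight, and let $\iota$ be as above.

a) If $R_1$ and $R_2$ are non-empty, then $\tau(P_1)=\tau(P_2)$.

b) If $n_1=0$, then $\lambda(P_2)=n(n-2)/4$. A constant multiple of $x_2\mapsto\Phi(x_1+ix_2)$ is a positive square integrable eigenfunction on $X_2$ with this eigenvalue.

c) Suppose in a) that both chambers have finite volume and that $P_2$ has a cusp. Then the kernel $\Phi(x_1+ix_2)$ takes the ground state of $P_1$ to a non-zero multiple of the ground state of $P_2$. The Dirichlet spectra of $-\Delta-a_1^2$ on $P_1$ and of $-\Delta-a_2^2$ on $P_2$ have infinitely many common values.
\end{theorem}

The proof will be given in chapter 3. The theorem holds for every choice of $G_1$ and $G_2$, so the numbers in it do not depend on that choice.

\chapter{The Kernel}

We keep the notation of section 1.3 and study the function
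\[
F(x_1,x_2)=\Phi(x_1+ix_2)
\]
on $Y_1\times Y_2$. By (1.1) it is odd in each variable. The two indices play symmetric roles, since $-i(x_1+ix_2)=x_2+i(-x_1)$. The three sections determine the sign of $F$, its differential equation and its behaviour in the cusps.

\section{The Sign}

\begin{lemma}
After multiplying $\Phi$ by a constant, $F$ is real and $F\ge0$ on $P_1\times P_2$. For each $x_2\in P_2$, the function $F(\cdot,x_2)$ is positive almost everywhere on $P_1$.
\end{lemma}

\begin{proof}
The antiholomorphic involution $Z\mapsto\iota\bar Z$ fixes the points $x_1+ix_2$, so it preserves $\mathcal A$. The function $\overline{\Phi(\iota\bar Z)}$ satisfies (D1)--(D3), with $\iota G\iota$ in the place of $G$. It is therefore equal to $c\,\Phi(Z)$, and $|c|=1$ because we applied an involution. Rescaling $\Phi$ makes $c=1$, and then $F$ is real.

By (D3), $F(x_1,x_2)=0$ if and only if some $r\in R$ is orthogonal to both $x_1$ and $x_2$. Write $r=r_1+r_2$ with $r_i\in V_i$. If one component vanishes, then $r$ lies in $R_1$ or $R_2$ and gives no zero in $P_1\times P_2$. Otherwise $r$ contributes the set
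\[
(r_1^\perp\cap H_1)\times(r_2^\perp\cap H_2),
\]
which is empty or a submanifold of codimension $2$. These sets form a locally finite family, so their complement in $P_1\times P_2$ is connected and dense. The real function $F$ has constant sign on this complement, and we choose the sign to be positive. For fixed $x_2\in P_2$, the zeros of $F(\cdot,x_2)$ in $P_1$ lie on countably many hyperplanes.
\end{proof}

If $n_1=0$, the set $r_1^\perp\cap H_1$ is empty for $r_1\neq0$, and $F$ is strictly positive on $P_2$. From now on $\Phi$ is normalized as in the lemma.

\section{The Differential Equation}

\begin{lemma}
Let $\Delta_i$ be the Laplacian of $H_i$. Then
\begin{equation}
(\Delta_1+a_1^2)F=(\Delta_2+a_2^2)F .
\end{equation}
\end{lemma}

\begin{proof}
The lattice $L$ is indefinite of rank at least $6$, so it has a non-zero vector $z$ of norm $0$. The right hand side of (1.2) extends $\Phi$ to a neighbourhood of $\mathcal A$ in $L\otimes\mathbb C$, as a holomorphic function which is homogeneous of degree $-k$. Each term depends only on $(Z,z)$ and $(Z,v)$, and $z^2=(z,v)=v^2=0$. Hence the extension is killed by the Laplacian of the quadratic space $L\otimes\mathbb C$.

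Let $E(y_1,y_2)$ be the value of the extension at $y_1+iy_2$, for $(y_1,y_2)$ near $H_1\times H_2$. Then $\Box_1E=\Box_2E$, where $\Box_i$ is the wave operator of $V_i$. In polar coordinates $y_i=s_ix_i$, with $\theta_i=s_i\,\partial/\partial s_i$,
\begin{equation}
s_i^2\,\Box_i=\Delta_i-\theta_i(\theta_i+n_i-1)=\Delta_i+a_i^2-(\theta_i+a_i)^2 .
\end{equation}
Homogeneity gives $(\theta_1+\theta_2)E=-kE$, and $k=a_1+a_2$. Thus $(\theta_1+a_1)E=-(\theta_2+a_2)E$. The two operators commute, so $(\theta_1+a_1)^2E=(\theta_2+a_2)^2E$. Now put $s_1=s_2=1$ in (2.2).
\end{proof}

\section{The Cusps}

The manifold $Y_2$ is the union of a compact set and finitely many ends. Each end belongs to a vector $z\in L_2$ of norm $0$. It is a quotient, with compact cross-section, of a region $h\ge h_0$, where $h=-1/(x_2,z)>0$. Its volume element is $h^{-n_2}dh$ times a finite measure. This description includes the case $n_2=1$, where $Y_2$ is a circle or a line.

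\begin{lemma}
Let $x_1$ range over a compact set. In each end of $Y_2$ we have $F=O(h^k)$. If $R_1$ is non-empty, then $F$ and its derivatives are $O(e^{-\epsilon h})$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
In (1.2) choose $z'\in V_2$, and write $v=\mu+\nu$ with $\mu\in V_1$, $\nu\in V_2$. For $Z=x_1+ix_2$ we have $1/(Z,z)=ih$, so
\begin{equation}
F=(ih)^k\sum_{\mu,\nu}c(\mu+\nu)\,e^{-2\pi h(x_1,\mu)}\,e^{-2\pi ih(x_2,\nu)} .
\end{equation}
The non-zero $v$ are lattice points in a closed half cone, and $x_1$ has negative norm. Hence the numbers $(x_1,\mu)=(x_1,v)$ have a positive lower bound, uniformly in $x_1$. By absolute convergence at $h=1$, the sum of the terms with $v\ne0$ decreases exponentially as $h\to\infty$. The same holds after termwise differentiation. This proves the first claim.

If $r\in R_1$, then $s_r$ fixes $z$ and $z'$. By (1.1), $c(s_rv)=-c(v)$, and so $c(0)=0$.
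\end{proof}

\chapter{The Proof of Theorem 1.1}

Parts a) and b) follow from the sign of the kernel and lemma 1.1. They do not require the spectra to be discrete. Part c) also uses the expansion (2.3).

\section{The First Eigenvalue}

We prove a). Let $\Omega$ be a connected, relatively compact domain in $X_1$ with smooth boundary. Let $\psi>0$ be its first Dirichlet eigenfunction, and put
\[
u(x_2)=\int_\Omega F(x_1,x_2)\,\psi(x_1)\,dx_1 .
\]
This is a smooth function on $Y_2$ which vanishes on $\partial X_2$. It is positive on $X_2$ by lemma 2.1. It is square integrable by lemma 2.3, since $R_1$ is non-empty.

On $\partial\Omega$ we have $F\ge0$ and $\psi=0$, and the outer normal derivative of $\psi$ is not positive. Green's formula therefore gives
\[
-\int_\Omega\psi\,\Delta_1F\le-\int_\Omega F\,\Delta_1\psi=\lambda(\Omega)\,u .
\]
With (2.1) we obtain
\[
-\Delta_2u\le\bigl(\lambda(\Omega)-a_1^2+a_2^2\bigr)u\qquad\text{on } X_2 .
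\]
Lemma 1.1b yields $\tau(P_2)\le\lambda(\Omega)-a_1^2$. As $\Omega$ exhausts $X_1$, this becomes $\tau(P_2)\le\tau(P_1)$. Since $R_2$ is also non-empty, we may exchange the indices. This proves a).

In b) we have $\Delta_1=0$ and $a_1^2=1/4$. Equation (2.1) reads
\[
-\Delta_2F=\frac{(n-1)^2-1}{4}\,F=\frac{n(n-2)}4\,F .
\]
The function $F$ is positive on $X_2$ and vanishes on the boundary. It is square integrable by lemma 2.3, because $h^{2k}h^{-n}=h^{-2}$. Both parts of lemma 1.1 apply, and b) follows.

\section{The Higher Eigenvalues}

We prove c). Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of real Dirichlet eigenfunctions of $P_1$, with $(-\Delta_1-a_1^2)\varphi_j=\tau_j\varphi_j$ and $\varphi_1>0$. Put
\[
u_j(x_2)=\int_{P_1}F(x_1,x_2)\,\varphi_j(x_1)\,dx_1 .
\]
By lemma 2.3 with the indices exchanged, we may differentiate under the integral and integrate by parts. There are no boundary terms, since both factors vanish on the walls. Thus (2.1) gives $(-\Delta_2-a_2^2)u_j=\tau_ju_j$.

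A holomorphic automorphic form has moderate growth. So $|F|$ grows at most exponentially in the distances of $x_1$ and $x_2$ from fixed base points. As $\varphi_j$ decreases rapidly, $u_j$ has moderate growth. It is odd, so by section 1.1 it is either zero or a Dirichlet eigenfunction of $P_2$. By lemma 2.1, $u_1$ is positive on $P_2$, so it is the ground state.

Suppose that only finitely many $u_j$ were non-zero. Then $F=\sum u_j\varphi_j$ would be a finite sum, and $p(\Delta_1)F=0$ for a monic polynomial $p$ of some degree $d$. We apply $p(\Delta_1)$ to the expansion (2.3) at a cusp of $P_2$. It multiplies $e^{-2\pi h(x_1,\mu)}$ by a polynomial in $h$ with leading term
\[
\Bigl(4\pi^2h^2\bigl((x_1,\mu)^2+\mu^2\bigr)\Bigr)^d .
\]
Different $\nu$ give different characters of the cross-section of the cusp. Fix a $\nu$ which occurs. All corresponding $\mu$ are non-zero, since $c(0)=0$. For generic $x_1$ the numbers $(x_1,\mu)$ are distinct and the leading terms do not vanish. As $h\to\infty$, the term with the least $(x_1,\mu)$ dominates the sum of the others, so the sum is not zero. This is a contradiction.

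Hence infinitely many $u_j$ are non-zero. Since $\tau_j\to\infty$, the proof of theorem 1.1 is complete. \qed

\chapter{Explicit Chambers}

We now apply theorem 1.1 to the forms (A), (B) and (C). Section 4.1 lists pairs of polytopes of finite volume. Section 4.2 gives fundamental tones in closed form. We write $U=II_{1,1}$.

\section{Pairs of Polytopes}

For each of the ten lattices in the next theorem, the reflections in the vectors of norm $2$ have a chamber of finite volume \cite{Nik83}. The chamber of $U\oplus E_8=II_{9,1}$ is the Weyl chamber of $E_{10}$. That of $U\oplus E_8^2=II_{17,1}$ has $19$ facets (\cite{CS88}, chapter 27).

\begin{theorem}
In each row of the following table, the first Dirichlet eigenvalues of the two chambers differ by the stated amount. So do infinitely many pairs of higher eigenvalues.
\[
\begin{array}{l|c|l|c|c}
L_1&n_1&L_2&n_2&\lambda(P_2)-\lambda(P_1)\\ \hline
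U\oplus E_7&8&U\oplus E_8^2\oplus A_1&18&60\\
U\oplus E_8&9&U\oplus E_8^2&17&48\\
U\oplus E_8\oplus A_1&10&U\oplus E_8\oplus E_7&16&36\\
U\oplus E_8\oplus A_1^2&11&U\oplus E_8\oplus D_6&15&24\\
U\oplus E_8\oplus A_1^3&12&U\oplus E_8\oplus D_4\oplus A_1&14&12
\end{array}
\]
\end{theorem}

\begin{proof}
We use (A), with $II_{26,2}=(U\oplus E_8)\oplus(U\oplus E_8^2)$. The involution $(1,-1)$ gives the second row. For the first row, compose it with the reflection in a root of the first $E_8$. For the last three rows, compose it with the reflections in one, two or three orthogonal roots of the last $E_8$. These roots span primitive sublattices with complements $E_7$, $D_6$ and $D_4\oplus A_1$. Now apply theorem 1.1a and c.
\end{proof}

For $2\le m\le8$, let $\Pi_m$ be the chamber of the vectors of norm $1$ in $I_{m,1}$. These are the right-angled polytopes of finite volume studied in \cite{PV05}. They have $3$, $6$, $10$, $16$, $27$, $56$ and $240$ facets, and $\Pi_2$ is the triangle with angles $\pi/2,0,0$.

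\begin{theorem}
\[
\lambda(\Pi_8)=\lambda(\Pi_2)+12,\qquad\lambda(\Pi_7)=\lambda(\Pi_3)+8,\qquad\lambda(\Pi_6)=\lambda(\Pi_4)+4 .
\]
The same relations hold for infinitely many pairs of higher eigenvalues.
\end{theorem}

\begin{proof}
Apply theorem 1.1a and c to (B), with $I_{10,2}=I_{m,1}\oplus I_{10-m,1}$ for $m=2,3,4$.
\end{proof}

\section{Closed Formulas}

Let $\epsilon_N>1$ be the fundamental unit of the ring $\mathbb Z[\sqrt N]$. For $N=2,3,5,7,11,23$ it is
\[
1+\sqrt2,\quad2+\sqrt3,\quad2+\sqrt5,\quad8+3\sqrt7,\quad10+3\sqrt{11},\quad24+5\sqrt{23}.
\]

\begin{theorem}
Let $(L,R)$ belong to $\mathcal G_N$ as in (C). Let
\[
L_2=\Lambda^\sigma\oplus\langle-2\rangle\oplus\langle2N\rangle\subset\Lambda^\sigma\oplus U\oplus U(N),
\]
and let $P_2$ be a chamber of $R\cap L_2$ in hyperbolic space of dimension $2M+1$. Then
\[
\lambda(P_2)=M^2+\frac{\pi^2}{\log^2\epsilon_N}.
\]
\end{theorem}

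\begin{proof}
Choose $e\in U$ of norm $2$ and $f\in U(N)$ of norm $-2N$. Both reflections preserve $L$. For $\iota=-s_es_f$ we obtain $L_1=\mathbb Ze\oplus\mathbb Zf$ and the stated $L_2$. The generator of $\langle2N\rangle$ lies in $R_2$.

The elements of $R_1$ of norm $2$ are the $xe+yf$ with $x^2-Ny^2=1$. Those of norm $2N$ are the $Nxe+yf$ with $y^2-Nx^2=-1$. Take $x>0$ and parametrize $H_1$ by arc length, starting from $e^\perp$. The mirrors then lie at $\log(x+y\sqrt N)$ and $\log(y+x\sqrt N)$ respectively. These numbers are the logarithms of all positive units of $\mathbb Z[\sqrt N]$.

So $P_1$ is an interval of length $\log\epsilon_N$, and $\tau(P_1)=\pi^2/\log^2\epsilon_N$. Since $a_2=M$, theorem 1.1a gives the claim.
\end{proof}

The form (B) gives closed formulas on Coxeter polytopes of finite volume, with mixed boundary conditions. By \cite{Vin72}, the full reflection groups of $I_9\oplus\langle-2\rangle$ and $I_{10,1}$ have chambers $Q_9$ and $Q_{10}$ of finite volume.

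\begin{theorem}
Impose the Dirichlet condition on the facets orthogonal to roots of norm $1$, and the Neumann condition on the others. Then the spectrum of $Q_9$ begins at $16+\pi^2/\log^2(3+2\sqrt2)$, and that of $Q_{10}$ begins at $20$.
\end{theorem}

\begin{proof}
In $I_{10,2}$ take a basis vector $e$ of norm $1$, and let $f$ be the sum of the two basis vectors of norm $-1$. For $\iota=-s_es_f$ we have $L_2=I_9\oplus\langle-2\rangle$. The set $R_1$ consists of the solutions of $x^2-2y^2=1$, so $P_1$ has length $\log(3+2\sqrt2)$. Theorem 1.1a gives the first value for $\lambda(P_2)$. If instead $-\iota$ is the reflection in a basis vector of norm $-1$, then $L_2=I_{10,1}$, and theorem 1.1b gives $\lambda(P_2)=20$.

In both cases choose $G_2$ inside the full reflection group. Then $X_2$ is tiled by finitely many copies of the polytope $Q$, glued along Neumann facets. A test function on $Q$ pulls back to $X_2$ with the same Rayleigh quotient. Conversely, a test function on $X_2$ with restrictions $f_j$ to the tiles gives the function $(\sum f_j^2)^{1/2}$ on $Q$, whose Rayleigh quotient is no larger. So the two infima agree.
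\end{proof}

\chapter{Hyperbolic Lie Algebras}

This chapter relates the fundamental tone to root multiplicities. Section 5.1 integrates a Weyl denominator against the ground state of its chamber. Section 5.2 proves the two inequalities announced in the introduction. Section 5.3 combines them with theorem 4.1 and discusses what remains open.

\section{The Denominator and the Ground State}

Let $\mathcal C$ be an open half of the cone of vectors of negative norm in a space of signature $(m,1)$. Write $|y|=\sqrt{-y^2}$, and let $H=\{x\in\mathcal C\mid |x|=1\}$. Let $W$, $P$ and $\varphi$ be as in section 1.1, and write
\[
\lambda(P)=\frac{(m-1)^2}4+t^2,\qquad t>0 .
\]
The function $K_{it}$ oscillates near $0$ and is positive near $\infty$. Let $\xi(t)$ be its largest zero. For a vector $\rho$ in the cone over $P$ put
\[
A(y)=\sum_{w\in W}\det(w)\,e^{(w\rho,y)}\qquad(y\in\mathcal C).
\]

\begin{lemma}
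The function $A$ is real analytic on $\mathcal C$ and bounded on each set $|y|\ge s_0>0$. It satisfies $(\Box+|\rho|^2)A=0$ and
\begin{equation}
\int_PA(sx)\varphi(x)\,dx=2\Bigl(\frac{2\pi}{s|\rho|}\Bigr)^{(m-1)/2}K_{it}(s|\rho|)\,\varphi\Bigl(\frac{\rho}{|\rho|}\Bigr).
\end{equation}
In particular, if $A(sx)>0$ for all $x\in P$ and $s>\kappa$, then $\xi(t)\le\kappa|\rho|$.
\end{lemma}

\begin{proof}
Put $x_0=\rho/|\rho|$. Then $(w\rho,sx)=-s|\rho|\cosh d(wx_0,x)$. The points $wx_0$ are the centres of disjoint balls of a fixed radius. So at most $Ce^{mT}$ of them lie within distance $T$ of any given point. This gives convergence, analyticity and boundedness. The differential equation holds term by term.

Since $\varphi$ is odd, the integral unfolds to $\int_He^{-s|\rho|\cosh d(x_0,x)}\varphi(x)\,dx$. The mean of an eigenfunction over a sphere is its value at the centre times a factor which depends only on the radius and the eigenvalue. We may therefore compute the constant with the eigenfunction $h^{(m-1)/2+it}$ on upper half space. A Gaussian integral in the horizontal variables leaves $\int_0^\infty e^{-s|\rho|(h+1/h)/2}h^{it-1}dh=2K_{it}(s|\rho|)$, which gives (5.1).
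\end{proof}

\section{The Growth of Root Multiplicities}

Let $\mathfrak g$ be a symmetrizable hyperbolic Kac-Moody algebra of rank $m+1\ge2$. Its root lattice has signature $(m,1)$. We choose $\mathcal C$ to contain the positive roots of negative norm. The chamber $P=\{x\in H\mid(x,\alpha_j)<0 \text{ for all } j\}$ is a simplex of finite volume, and every vector of the root lattice in $\mathcal C$ is a root (\cite{Kac90}, section 5.10).

We normalize the Weyl vector by $(\rho,\alpha_j)=-\alpha_j^2/2$. It then lies in the cone over $P$. For $y$ in that cone, the denominator formula states that
\begin{equation}
A(y)=e^{(\rho,y)}\prod_{\alpha>0}\bigl(1-e^{(\alpha,y)}\bigr)^{\mult(\alpha)}
\end{equation}
whenever the product converges.

Let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $\log\mult(\alpha)/|\alpha|$, as $|\alpha|\to\infty$ through the roots of negative norm.

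\begin{theorem}
The constant $\kappa_0=\xi(t)/|\rho|$ satisfies $\underline\kappa\le\kappa_0\le\overline\kappa$.
\end{theorem}

\begin{proof}
{\bf The upper inequality.} Let $\kappa>\overline\kappa$. The Weyl group has finite index in the orthogonal group of the root lattice, so it has finitely many orbits on the roots of each negative norm. Hence $\mult(\alpha)\le Ce^{\kappa|\alpha|}$ for all roots of negative norm. The remaining roots are real or conjugate to roots of affine subalgebras, and have bounded multiplicity.

Let $y$ lie in the cone over $P$, with $|y|>\kappa$. We have $|(\alpha,y)|\ge|\alpha||y|$ when $\alpha^2<0$. Moreover $|(\alpha,y)|$ is at least a constant times the height of $\alpha$. So the product (5.2) converges and $A(y)>0$. Lemma 5.1 gives $\kappa_0\le\kappa$.

{\bf The region of convergence.} Let $\mathcal D$ be the interior of the set of $y\in\mathcal C$ for which $\sum\mult(\alpha)e^{(\alpha,y)}$ converges, the sum being over the positive imaginary roots. This set is convex and $W$-invariant, and $\overline{\mathcal D}+\mathcal C\subset\mathcal D$. It is non-empty because $\mult(\alpha)\le(m+1)^{\operatorname{ht}(\alpha)}$. By (5.2), $A$ is positive on the part of $\mathcal D$ over $P$.

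We claim that $A$ vanishes on $\partial\mathcal D\cap\mathcal C$. As $A$ is odd, it suffices to consider a boundary point $y$ over $P$. The Dirichlet series
\[
-\sum_{\alpha>0}\mult(\alpha)\log\bigl(1-e^{s(\alpha,y)}\bigr)
\]
has non-negative coefficients. It converges for $s>1$, because then $sy\in\mathcal D$. It diverges for $0<s<1$, because otherwise $y\in sy+\mathcal C\subset\mathcal D$. By Landau's theorem it is singular at $s=1$. For $s>1$ it equals $s(\rho,y)-\log A(sy)$, and so $A(y)=0$.

{\bf A differential inequality.} Let $B$ be equal to $A$ on $\mathcal D$ and to $0$ on the rest of $\mathcal C$. Fix Euclidean coordinates, and let $\nu$ and $dS$ be the inner normal covector and the surface measure of the convex set $\mathcal D$. Since $A$ vanishes on the boundary, the first derivatives of $B$ are those of $A$ cut off to $\mathcal D$. Differentiating again gives, as distributions on $\mathcal C$,
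\[
(\Box+|\rho|^2)B=(\nu,dA)\,dS ,
\]
where the bracket is the Lorentzian form on covectors.

At almost every boundary point there is a tangent hyperplane, and there $dA=c\nu$. Over $P$ we have $c\ge0$, since $A$ is positive inside $\mathcal D$. The covector $\nu$ is non-negative on $\mathcal C$, so $(\nu,\nu)\le0$. Both $B$ and $\varphi$ are odd, and it follows that
\begin{equation}
\varphi(y/|y|)\,(\Box+|\rho|^2)B\le0\qquad\text{on }\mathcal C .
\end{equation}

Let $Y$ be the quotient of $H$ by a torsion-free subgroup of finite index in $W$ on which $\det=1$. Put
\[
g(s)=\int_YB(sx)\varphi(x)\,dx .
\]
This function is continuous, non-negative and not identically zero. Choose smooth compactly supported cutoffs $\chi_j\ge0$ on $Y$, equal to $1$ on an exhausting sequence of compact sets, with uniformly bounded derivatives up to order $2$. Then $\Delta(\chi_j\varphi)\to-\lambda(P)\varphi$ in $L^1(Y)$. Multiply (5.3) by $\chi_j$, integrate over $Y$ using the polar form (2.2) of $\Box$, and let $j\to\infty$. Since $B$ is bounded for $s\ge s_0$, we obtain
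\begin{equation}
g''+\frac ms\,g'+\Bigl(\frac{\lambda(P)}{s^2}-|\rho|^2\Bigr)g\ge0
\end{equation}
as a distribution on $(0,\infty)$.

{\bf The lower inequality.} Suppose that $\kappa_0<\kappa<\underline\kappa$. If $|y|<\kappa$, choose a lattice vector $\alpha\in\mathcal C$ so close to $y$ in direction that $|(\alpha,y)|<\kappa|\alpha|$. Then $\mult(j\alpha)e^{(j\alpha,y)}\ge1$ for all large $j$, so $y\notin\mathcal D$. Hence $g$ vanishes on $(0,\kappa)$, and it is bounded by lemma 5.1.

The function $b(s)=s^{-(m-1)/2}K_{it}(|\rho|s)$ satisfies (5.4) with equality and is positive on $(\kappa_0,\infty)$. On that interval (5.4) says that
\[
s^mb^2\,(g/b)'
\]
is non-decreasing. This function vanishes on $(\kappa_0,\kappa)$. It does not vanish identically, because $g$ does not. So it exceeds a positive constant for large $s$.

Now $b(s)$ is asymptotic to a positive multiple of $s^{-m/2}e^{-|\rho|s}$. Integration gives $g(s)\ge c\,s^{-m/2}e^{|\rho|s}$ for large $s$, with $c>0$. This contradicts the boundedness of $g$.
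\end{proof}

\begin{corollary}
No bound $\mult(\alpha)\le Ce^{\kappa|\alpha|}$ holds with $\kappa<\kappa_0$. If two symmetrizable hyperbolic algebras $\mathfrak g$, $\mathfrak g'$ have isometric chambers, then
\[
|\rho|\,\underline\kappa(\mathfrak g)\le|\rho'|\,\overline\kappa(\mathfrak g').
\]
This applies to any two algebras with transposed Cartan matrices, such as $BE_l$ and $CE_l$.
\end{corollary}

\begin{proof}
Both claims follow from theorem 5.1, since $\xi(t)$ depends only on the chamber.
\end{proof}

\section{Conclusions}

The constant $\kappa_0$ is defined for any chamber of finite volume which has a Weyl vector. Theorem 4.1 therefore compares algebras of different rank.

\begin{theorem}
With roots of norm $2$,
\[
\kappa_0(II_{17,1})=\sqrt2\,\kappa_0(E_{10})\qquad\text{and}\qquad\kappa_0(E_{10})\le\pi\sqrt{17/6}.
\]
\end{theorem}

\begin{proof}
The two chambers have the same $t$ by theorem 4.1. Their Weyl vectors have norms $-620$ and $-1240$ respectively (\cite{CS88}, chapter 27). This gives the equation.

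Grade the Kac-Moody algebra on the $19$ simple roots of $II_{17,1}$ by that lattice. By \cite{Bor86} (see \cite{Nie02}, theorem 1.4), the piece of degree $\alpha\neq0$ has dimension at most $p_{17}(1-\alpha^2/2)$. We have $p_d(j)\le\exp(\pi\sqrt{2dj/3})$. So the product (5.2) for this algebra converges over the chamber when $|y|>\pi\sqrt{17/3}$. Lemma 5.1 gives $\kappa_0(II_{17,1})\le\pi\sqrt{17/3}$.
\end{proof}

Thus $\kappa_0(E_{10})$ is at most the growth constant of partitions into $8\frac12$ colours, whereas Borcherds' bound for $E_{10}$ itself has $9$ colours.

\begin{remark}
The following numerical values illustrate the accuracy of theorem 5.1. The Weyl group of $AE_3$ is $PGL_2(\mathbb Z)$, and its ground state is the first odd Maass form, with $t\approx9.5337$ \cite{BSV06}. We find $\xi(t)\approx6.08$. Since $|\rho|^2=23/2$, this gives $\kappa_0\approx1.79$. By \cite{Leg26} and the known multiplicities at level one, $\overline\kappa=\pi/\sqrt3\approx1.81$. Niemann's bound has the constant $\pi\sqrt{8/23}\approx1.85$.
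\end{remark}

We end with two questions. First, is $\overline\kappa/\kappa_0$ close to $1$ for $BE_l$ and $CE_l$, as it is for $AE_3$? An estimate of this ratio would turn theorem 5.1 into an upper bound for their root multiplicities. Second, our closed formulas concern chambers modulo symmetries, or polytopes with some Neumann facets. We do not know whether theorem 1.1 ever pairs an interval with a polytope of finite volume. Such a polytope would have its first Dirichlet eigenvalue in closed form, like a Euclidean alcove.

\end{document}
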